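\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs,a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\sC}{\mathscr{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\dom}{\boldsymbol{d}}
\newcommand{\ran}{\boldsymbol{r}}

\begin{document}

\title[The Booleanization of a restriction semigroup]{The universal Booleanization of a restriction semigroup without duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kudryavtseva showed that a restriction semigroup $S$ with local units embeds into the Boolean restriction semigroup of compact slices of its universal category $\sC(S)$, and derived the universal property of this embedding from a non-commutative Stone duality. We give a short proof of the whole theorem, starting from the axioms. The duality is replaced by a linear extension over the two-element field and one compactness argument. The proof also gives an explicit formula for the induced morphism, shows that it is unique, and needs neither non-degeneracy of the given morphism nor local units in its target.
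\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Restriction semigroups axiomatize partial functions under composition and the operation of taking domains. In a Boolean restriction semigroup one can, in addition, form differences of domains and glue two functions that agree where both are defined. It is natural to ask how to add these operations freely.

For inverse semigroups the answer is given by Paterson's universal groupoid \cite{Paterson,Exel08,Lawson20}. For restriction semigroups, groupoids have to be replaced by topological categories in which only the domain map is a local homeomorphism. This point of view comes from Cockett and Garner \cite{CG21} and Kudryavtseva \cite{K24}; see \cite{BJK26} for a recent extension to semicategories. The following is the main theorem of Kudryavtseva's paper \cite{K25}, slightly strengthened. The terminology is explained in Section~\ref{s:prelim}.

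\begin{theorem}\label{th:main}\mbox{}
\begin{enumerate}
\item A restriction semigroup $S$ with local units acts on the spectrum $\widehat{P(S)}$ of its projection semilattice, and the category of germs $\sC(S)$ of this action is ample. Its compact slices form a Boolean restriction semigroup $\sC(S)^a$ with local units, and there is an injective morphism $\iota\colon S\to\sC(S)^a$.
\item For such an $S$ and every morphism $\alpha\colon S\to T$ to a Boolean restriction semigroup, there is a unique Boolean morphism $\psi\colon\sC(S)^a\to T$ with $\psi\iota=\alpha$. If $\alpha$ is non-degenerate, then so is $\psi$.
\item An arbitrary restriction semigroup $S$ embeds into $\sC(S^1)^a$. It is therefore isomorphic to a restriction semigroup of compact slices of an ample category.
\end{enumerate}
\end{theorem}

The difficulty lies in part (2). In \cite[Theorem 6.11]{K25} the existence of $\psi$ is proved when $\alpha$ is non-degenerate and $T$ has local units. That proof uses the equivalence between Boolean restriction semigroups and ample categories \cite[Theorem 9.3]{K24} to represent $T$ by an ample category. It then constructs a continuous action of $\sC(S)$ on the unit space of that category, completes the action to a cofunctor, and applies the equivalence again. For inverse semigroups, the argument of \cite{K20} also goes through a duality, while Lawson \cite{Lawson20} first passes to the distributive completion and then analyses sets of prime filters. In the setting of restriction categories, Cockett and Manes \cite{CM09} adjoin relative complements by a calculus of formal differences; see also \cite[Section 6]{CCG11}.

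Our proof takes place inside $T$. It uses no duality, commutative or otherwise, and no prime filters, cofunctors or intermediate completions. The sets $D_e$, $e\in P(S)$, are a linear basis of the Boolean ring of compact-open subsets of $\widehat{P(S)}$, so on projections $\alpha$ extends by linearity to a ring homomorphism $h$. A compact slice is a finite union of sets $(s_i,U_i)$, each consisting of the germs of $s_i$ over a compact-open set $U_i$, and we put
\[
\psi\Bigl(\,\bigcup_i\,(s_i,U_i)\Bigr)=\bigvee_i\alpha(s_i)h(U_i).
\]
Two facts are needed. That $\psi$ is well defined follows from compactness (Lemma~\ref{lem:cover}). That it is multiplicative follows by comparing two linear maps on a basis (Lemma~\ref{lem:commute}).

The construction of $\sC(S)$ and the proof that $\iota$ is injective are Kudryavtseva's \cite{K25}, the former modelled on Exel's groupoid of germs \cite{Exel08}. We include them, with shortened verifications, so that nothing has to be quoted. Lemmas~\ref{lem:joins} and~\ref{lem:basis} are also known, and extending a morphism by taking the join of the images of pieces is a familiar idea \cite{CM09,Lawson20}. Our contribution is the direct argument of Section~\ref{s:universal}.

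Section~\ref{s:prelim} fixes the definitions and proves the two known lemmas. Parts (1) and (3) of Theorem~\ref{th:main} are proved in Section~\ref{s:germs}, and part (2) in Section~\ref{s:universal}. Section~\ref{s:last} shows by an example that $\psi$ need not respect ranges.

\section{Preliminaries}\label{s:prelim}

\subsection{Restriction semigroups}

\begin{definition} (Restriction semigroups)
A \emph{restriction semigroup} is a semigroup $S$ with a unary operation $^*$ satisfying
\[
ss^*=s,\qquad s^*t^*=t^*s^*=(s^*t^*)^*,\qquad (st)^*=(s^*t)^*,\qquad s^*t=t(st)^*.
\]
A \emph{morphism} is a map preserving the product and $^*$. The elements $s^*$ are called \emph{projections}. We say that $S$ has \emph{local units} if for each $s\in S$ there is a projection $e$ with $es=s$.
\end{definition}

The projections are fixed by $^*$ and form a semilattice $P(S)$. For $s,t\in S$ and $e,f\in P(S)$ the axioms give
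\begin{equation}\label{eq:basic}
(se)^*=s^*e,\qquad (st)^*\leq t^*,\qquad es=s(es)^*,
\end{equation}
and, since $(es)^*(fs)^*=(es(fs)^*)^*$, also
\begin{equation}\label{eq:pull}
(es)^*(fs)^*=(efs)^*,\qquad ((es)^*t)^*=(est)^*.
\end{equation}

The \emph{natural partial order} is given by $s\leq t$ if $s=ts^*$, or equivalently $s\in tP(S)$. It is preserved by $^*$ and by multiplication on either side. An element below a projection is a projection, and
\begin{equation}\label{eq:equal}
s\leq t\ \text{ and }\ s^*=t^*\quad\Longrightarrow\quad s=t.
\end{equation}
Elements $s,t$ are \emph{compatible} if $st^*=ts^*$. This holds when $s,t\leq u$, as both sides then equal $us^*t^*$.

\subsection{Boolean restriction semigroups}

We regard a generalized Boolean algebra as a Boolean ring, possibly without identity, and hence as an algebra over the field $\F$. The product is the meet and the sum is the symmetric difference. Ring homomorphisms are then the same as maps preserving $0$, meets and joins.

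\begin{definition} (Boolean restriction semigroups \cite{K24})
A restriction semigroup $T$ is \emph{Boolean} if it has a zero which is a projection, and:
\begin{enumerate}
\item[(BR1)] any two compatible elements have a join;
\item[(BR2)] $P(T)$ is a generalized Boolean algebra;
\item[(BR3)] $(a\vee b)u=au\vee bu$ for all $u\in T$, whenever $a\vee b$ exists.
\end{enumerate}
A morphism between Boolean restriction semigroups is \emph{Boolean} if it is a ring homomorphism on projections. A morphism $\alpha$ from a restriction semigroup $S$ to $T$ is \emph{non-degenerate} if the ideal of $P(T)$ generated by $\alpha(P(S))$ is all of $P(T)$.
\end{definition}

In this language, the morphisms of Boolean restriction semigroups in \cite{K25} are the non-degenerate Boolean morphisms. The next lemma records the standard properties of joins; cf.\ \cite[Section 5]{K24}.

\begin{lemma}\label{lem:joins}
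Let $T$ be a Boolean restriction semigroup and $u,a_1,\dots,a_n\in T$.
\begin{enumerate}
\item If $c=\bigvee_i a_i$ exists, then $c^*=\bigvee_i a_i^*$, $cu=\bigvee_i a_iu$ and $uc=\bigvee_i ua_i$.
\item If $a_i^*a_j^*=0$ for all $i\neq j$, then $\bigvee_i a_i$ exists.
\item The map $p\mapsto(pu)^*$ is a ring endomorphism of $P(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction using (BR1), a finite family with an upper bound has a join, and (BR3) extends to such joins. The join in $T$ of finitely many projections lies below their join in $P(T)$. It is therefore a projection, and the two joins agree.

(1) The projection $p=\bigvee_i a_i^*$ satisfies $p\leq c^*$ and $a_i=ca_i^*\leq cp$. Hence $c=cp$ and $c^*=c^*p=p$. Next, $d=\bigvee_i ua_i$ exists and $d\leq uc$. As $(uc)^*\leq c^*$, distributivity in $P(T)$ gives
\[
(uc)^*=\bigvee_i(uc)^*a_i^*=\bigvee_i(ua_i)^*=d^*,
\]
so $d=uc$ by \eqref{eq:equal}.

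(2) If $b=a_1\vee\dots\vee a_{n-1}$ exists, then $b^*a_n^*=0$ by (1). Thus $ba_n^*=0=a_nb^*$, and (BR1) applies.

(3) The map preserves $0$. It preserves meets by \eqref{eq:pull} and joins by (1).
\end{proof}

\subsection{The spectrum of a semilattice}

The \emph{spectrum} $\widehat E$ of a semilattice $E$ is the set of non-zero multiplicative maps $x\colon E\to\{0,1\}$, with the topology of pointwise convergence. Since $\widehat E\cup\{0\}$ is closed in $\{0,1\}^E$, the sets
\[
D_e=\{x\in\widehat E\colon x(e)=1\},\qquad e\in E,
\]
are compact-open. They cover $\widehat E$, which is thus locally compact and Hausdorff, and the compact-open sets $D_e\setminus(D_{f_1}\cup\dots\cup D_{f_k})$, $k\geq0$, are a basis of its topology. Write $\cB(\widehat E)$ for the Boolean ring of all compact-open sets. Let $x_e\in\widehat E$ be the characteristic function of $\{f\in E\colon f\geq e\}$, so that $x_e\in D_f$ if and only if $e\leq f$.

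The following lemma is the case of a semilattice and the field $\F$ in Steinberg's isomorphism theorem \cite[Theorem 6.3]{St10}. Its proof is essentially the independence argument of \cite[Theorem 9.5]{K25}.

\begin{lemma}\label{lem:basis}
The family $(D_e)_{e\in E}$ is an $\F$-basis of $\cB(\widehat E)$. Hence every multiplicative map $\alpha$ from $E$ to a Boolean ring $R$ determines a unique ring homomorphism $h\colon\cB(\widehat E)\to R$ with $h(D_e)=\alpha(e)$ for all $e\in E$.
\end{lemma}

\begin{proof}
As $D_e\cap D_f=D_{ef}$, the span of the $D_e$ is a subring. It is therefore closed under unions and differences, and contains every compact-open set. Suppose that $e_1,\dots,e_n$ are distinct and $e_1$ is maximal among them. Then $x_{e_1}$ lies in $D_{e_1}$ and in no other $D_{e_i}$, so $D_{e_1}+\dots+D_{e_n}\neq\varnothing$. This proves independence. The linear extension $h$ of $\alpha$ is multiplicative on the basis, and hence everywhere.
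\end{proof}

\subsection{Ample categories}

Categories are small, and objects are identified with units. We write $\dom$ and $\ran$ for the domain and range maps, so $ab$ is defined when $\dom(a)=\ran(b)$. Compact spaces are not required to be Hausdorff.

\begin{definition} (\'Etale and ample categories \cite{K24})
A category with a topology is \emph{\'etale} if $\dom$, $\ran$ and the product are continuous, the unit space is locally compact and Hausdorff, and $\dom$ is a local homeomorphism to the unit space. A \emph{slice} is an open set on which $\dom$ is injective. An \'etale category is \emph{ample} if its compact slices form a basis of the topology.
\end{definition}

For sets of arrows $A$ and $B$ we put $A^*=\dom(A)$, and let $AB$ be the set of all defined products $ab$ with $a\in A$ and $b\in B$.

\section{The universal category and its compact slices}\label{s:germs}

Unless stated otherwise, $S$ is from now on a restriction semigroup with local units, $E=P(S)$, $X=\widehat E$ and $\cB=\cB(X)$.

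\subsection{The spectral action}

An \emph{action} of $S$ on $X$ is a morphism from $S$ to the restriction semigroup of continuous partial self-maps of $X$ with open domains, such that the domains of the maps in its image cover $X$. In that semigroup, $^*$ sends a map to the identity on its domain.

For $s\in S$ and $x\in X\cup\{0\}$ define
\[
(s\cdot x)(e)=x((es)^*),\qquad e\in E.
\]
By \eqref{eq:pull}, $s\cdot x$ is multiplicative and $s\cdot(t\cdot x)=(st)\cdot x$. It depends continuously on $x$, and $s\cdot0=0$. We have $(es)^*\leq s^*$ for all $e$, with equality when $es=s$. Hence $s\cdot x\neq0$ exactly when $x\in D_{s^*}$. Also, $e\cdot x=x$ for $x\in D_e$. It follows that the maps
\[
\beta_s\colon D_{s^*}\to X,\qquad x\mapsto s\cdot x,
\]
form an action of $S$, the \emph{spectral action}. By definition,
\begin{equation}\label{eq:preimage}
\beta_s^{-1}(D_e)=D_{(es)^*}.
\end{equation}
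Taking preimages preserves intersections and symmetric differences. So Lemma~\ref{lem:basis} and \eqref{eq:preimage} show that $\beta_s^{-1}$ is a ring endomorphism of $\cB$.

\subsection{The category of germs}

On the pairs $(s,x)$ with $x\in D_{s^*}$, declare $(s,x)$ and $(t,y)$ equivalent if
\[
x=y\quad\text{and}\quad se=te\ \text{ for some $e\in E$ with $x(e)=1$.}
\]
This is an equivalence relation because $x$ is non-zero and multiplicative. The definition in \cite{K25} asks instead for some $u\leq s,t$ with $x(u^*)=1$; taking $u=se$ or $e=u^*$ shows that the two agree. The class of $(s,x)$ is the \emph{germ} $[s,x]$, and $\sC(S)$ is the set of all germs. Note that $[se,x]=[s,x]$ when $x(e)=1$. In particular, the germ $[e,x]$ of a projection depends only on $x$, and we identify it with $x$. Put
\[
\dom[s,x]=x,\qquad\ran[s,x]=\beta_s(x),\qquad[s,\beta_t(x)][t,x]=[st,x],
\]
and, for an open set $U\subseteq D_{s^*}$, put $(s,U)=\{[s,x]\colon x\in U\}$.

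\begin{proposition}\label{prop:ample}
The sets $(s,U)$ are a basis of a topology which makes $\sC(S)$ an ample category with unit space $X$.
\end{proposition}

\begin{proof}
The range is well defined since $s\cdot x=(se)\cdot x$ when $x(e)=1$. For the product, suppose that $se=s'e$ and $tf=t'f$, where $\beta_t(x)(e)=x(f)=1$. The projection $g=(et)^*f$ satisfies $x(g)=1$ and $t'g=tg=etf$. Hence
\[
stg=setf=s'etf=s't'g,
\]
so $[st,x]=[s't',x]$. Associativity and the rules for the domain and range of a product hold because $\beta$ is an action. The unit laws are $[ss^*,x]=[s,x]$ and, for $\beta_s(x)\in D_e$, $[es,x]=[s(es)^*,x]=[s,x]$. Thus $\sC(S)$ is a category.

If $[s,x]=[t,x]$, then the same projection witnesses $[s,y]=[t,y]$ for all $y$ near $x$. So $(s,U)\cap(t,V)=(s,W)$ for an open set $W$. The sets $(s,U)$ are therefore a basis of a topology, in which $x\mapsto[s,x]$ is a homeomorphism of $D_{s^*}$ onto the open set $(s,D_{s^*})$, with inverse $\dom$. Taking $s\in E$, we see that the units form an open subspace homeomorphic to $X$. Thus $\dom$ is a local homeomorphism. For $a\in(s,D_{s^*})$ and $b\in(t,D_{t^*})$ we have $\ran(a)=\beta_s(\dom(a))$ and, when the product is defined, $ab=[st,\dom(b)]$. Hence $\ran$ and the product are continuous. Finally, the sets $(s,U)$ with $U\in\cB$ are compact slices, and they still form a basis.
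\end{proof}

\subsection{Compact slices}

We call $(s,U)$ a \emph{basic slice} if $U\in\cB$. Basic slices are closed under products, since
\begin{equation}\label{eq:product}
(s,U)(t,V)=(st,\beta_t^{-1}(U)\cap V).
\end{equation}
Every compact slice $A$ is a finite union of basic slices,
\begin{equation}\label{eq:decomp}
A=(s_1,U_1)\cup\dots\cup(s_n,U_n).
\end{equation}
As $\dom$ is injective on $A$, replacing each $U_i$ by $U_i\setminus\bigcup_{j<i}U_j$ does not change the union. So the $U_i$ can be taken pairwise disjoint.

\begin{proposition}\label{prop:slices}
The set $\sC(S)^a$ of compact slices is a Boolean restriction semigroup with local units. Its projections are the elements of $\cB$, and its natural order is inclusion.
\end{proposition}

\begin{proof}
Let $A$ and $B$ be compact slices. By \eqref{eq:product} and \eqref{eq:decomp}, $AB$ is compact and open. It is a slice, because $\dom(ab)=\dom(b)$ determines $b\in B$, and then $\dom(a)=\ran(b)$ determines $a\in A$. Further, $A^*\in\cB$, and for $U\in\cB$ we have $U^*=U$ and
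\[
AU=\{a\in A\colon\dom(a)\in U\},\qquad UA=\{a\in A\colon\ran(a)\in U\}.
\]
These formulas give the first two axioms of a restriction semigroup. They also show that $A^*B$ is a subset of $B$ with the same image under $\dom$ as $AB$, which gives the other two. The projections and the order are then as stated, and $\varnothing$ is the zero.

If $AB^*=BA^*$, then $A$ and $B$ agree over $A^*\cap B^*$, so $A\cup B$ is a compact slice and is their join. Any two elements that have a join are compatible, so all binary joins are unions, and products distribute over them. Finally, the compact set $\ran(A)$ lies in some $U\in\cB$, and then $UA=A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(1) and (3)]
For (1) it remains to construct the embedding. Put
\[
\iota(s)=(s,D_{s^*}).
\]
Then $\iota(s)^*=D_{s^*}=\iota(s^*)$. By \eqref{eq:preimage} and \eqref{eq:product}, $\iota(s)\iota(t)=(st,D_{(st)^*}\cap D_{t^*})=\iota(st)$. Suppose that $\iota(s)=\iota(t)$. Then $D_{s^*}=D_{t^*}$, so $s^*=t^*$ by Lemma~\ref{lem:basis}. Comparing the germs at $x_{s^*}$, we find $e\geq s^*=t^*$ with $se=te$, that is, $s=t$.

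For (3), adjoin an identity $1$ to an arbitrary restriction semigroup $S$ and set $1^*=1$. The result $S^1$ is a restriction semigroup with local units containing $S$, and (1) applies to it.
\end{proof}

\section{The universal property}\label{s:universal}

Fix a morphism $\alpha\colon S\to T$ to a Boolean restriction semigroup. Let $h\colon\cB\to P(T)$ be the ring homomorphism with $h(D_e)=\alpha(e)$ given by Lemma~\ref{lem:basis}.

\begin{lemma}\label{lem:commute}
For all $t\in S$ and $U\in\cB$ we have $h(U)\alpha(t)=\alpha(t)h(\beta_t^{-1}(U))$.
\end{lemma}

\begin{proof}
The maps $U\mapsto(h(U)\alpha(t))^*$ and $U\mapsto h(\beta_t^{-1}(U))$ from $\cB$ to $P(T)$ are linear, the first by Lemma~\ref{lem:joins}(3). Both send $D_e$ to $\alpha((et)^*)$, so they coincide. Now apply the last identity of \eqref{eq:basic} in $T$.
\end{proof}

\begin{lemma}\label{lem:cover}
Suppose that a basic slice $(s,U)$ is contained in a union of basic slices $(t_i,V_i)$. Then every upper bound $c\in T$ of the elements $\alpha(t_i)h(V_i)$ satisfies $\alpha(s)h(U)\leq c$.
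\end{lemma}

\begin{proof}
Let $x\in U$. Since $[s,x]$ lies in some $(t_i,V_i)$, there is $e\in E$ with $se=t_ie$ and $x\in W:=U\cap V_i\cap D_e$. As $h(W)=\alpha(e)h(W)$, we obtain
\[
\alpha(s)h(W)=\alpha(t_i)h(W)\leq\alpha(t_i)h(V_i)\leq c.
\]
By compactness, $U$ is a union of finitely many such sets $W_j$. Lemma~\ref{lem:joins}(1) then gives $\alpha(s)h(U)=\bigvee_j\alpha(s)h(W_j)\leq c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(2)]
For a compact slice $A$ written as in \eqref{eq:decomp}, define
\begin{equation}\label{eq:psi}
\psi(A)=\bigvee_i\alpha(s_i)h(U_i).
\end{equation}
Since $U_i\subseteq D_{s_i^*}$, we have $(\alpha(s_i)h(U_i))^*=h(U_i)$. So when the $U_i$ are pairwise disjoint, the join exists by Lemma~\ref{lem:joins}(2). By Lemma~\ref{lem:cover}, any two decompositions of $A$ give families in $T$ with the same upper bounds. The join therefore exists for every decomposition and depends only on $A$.

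Clearly $\psi\iota(s)=\alpha(s)\alpha(s^*)=\alpha(s)$. Writing $U\in\cB$ as a finite union of basic slices $(e,U\cap D_e)$ with $e\in E$, we get $\psi(U)=h(U)$. Then Lemma~\ref{lem:joins}(1) yields
\[
\psi(A)^*=\bigvee_i h(U_i)=h(A^*)=\psi(A^*).
\]
If $B=\bigcup_j(t_j,V_j)$ is another compact slice, then Lemma~\ref{lem:joins}(1), Lemma~\ref{lem:commute} and \eqref{eq:product} give
\begin{align*}
\psi(A)\psi(B)&=\bigvee_{i,j}\alpha(s_i)h(U_i)\alpha(t_j)h(V_j)\\
&=\bigvee_{i,j}\alpha(s_it_j)\,h\bigl(\beta_{t_j}^{-1}(U_i)\cap V_j\bigr)=\psi(AB).
\end{align*}
Thus $\psi$ is a Boolean morphism. It is non-degenerate whenever $\alpha$ is, because $h(\cB)$ contains $\alpha(E)$.

Let $\psi'$ be any Boolean morphism with $\psi'\iota=\alpha$. By Lemma~\ref{lem:basis} it equals $h$ on $\cB$, so it sends $(s,U)=\iota(s)U$ to $\alpha(s)h(U)$. Morphisms preserve the order, hence $\psi(A)\leq\psi'(A)$ by \eqref{eq:psi}. Since $\psi(A)^*=h(A^*)=\psi'(A)^*$, \eqref{eq:equal} gives $\psi'(A)=\psi(A)$.
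\end{proof}

\section{Concluding remarks}\label{s:last}

Theorem~\ref{th:main} concerns only the product and the domain operation. When $S$ is a range semigroup, $\sC(S)^a$ also carries the range operation $A^+=\ran(A)$, and one may ask whether $\psi$ preserves ranges whenever $\alpha$ does. This is asserted in \cite[Theorem 6.12]{K25}, in the version of November 2025. Formula \eqref{eq:psi} shows that it can fail.

\begin{example}
Let $S=\{1,f,s\}$ consist of the following partial self-maps of $\{a,b\}$: the identity $1$, the identity $f$ on $\{a\}$, and the total map $s$ with constant value $a$. Let $t^+$ denote the identity on the image of $t$. Then $sf=f$, $fs=s^2=s$, $s^*=1$ and $s^+=f$, so $S$ is a range monoid. Its spectrum is $\{x_1,x_f\}$, with $D_f=\{x_f\}$ and $\beta_s(x_1)=x_f$.

Let $T=\{0,1\}$, with $^*$ and $^+$ both the identity map, and let $\alpha\colon S\to T$ be constant with value $1$. It is non-degenerate and preserves the product, $^*$ and $^+$. For $A=(s,\{x_1\})$ we have $A^+=D_f$ and
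\[
\psi(A)=\alpha(s)h(D_1+D_f)=0,\qquad\psi(A^+)=\alpha(f)=1.
\]
Since $\psi$ is unique, no Boolean morphism extending $\alpha$ preserves $^+$.
\end{example}

It would be interesting to describe the free Boolean range semigroup on a range semigroup by an ample category.

\begin{thebibliography}{99}
\footnotesize

\bibitem{BJK26} T. Bice, M. Jones, G. Kudryavtseva, Steinberg algebras of ample semicategories and their Boolean-Cartan restriction semigroups, arXiv:2606.30198 (2026).

\bibitem{CCG11} J. R. B. Cockett, G. S. H. Cruttwell, J. D. Gallagher, Differential restriction categories, \emph{Theory Appl. Categ.} \textbf{25} (2011), 537--613.

\bibitem{CG21} R. Cockett, R. Garner, Generalising the \'etale groupoid--complete pseudogroup correspondence, \emph{Adv. Math.} \textbf{392} (2021), 108030.

\bibitem{CM09} R. Cockett, E. Manes, Boolean and classical restriction categories, \emph{Math. Structures Comput. Sci.} \textbf{19} (2009), 357--416.

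\bibitem{Exel08} R. Exel, Inverse semigroups and combinatorial $C^*$-algebras, \emph{Bull. Braz. Math. Soc. (N.S.)} \textbf{39} (2008), 191--313.

\bibitem{K20} G. Kudryavtseva, Quotients of the Booleanization of an inverse semigroup, arXiv:2007.14890 (2020).

\bibitem{K24} G. Kudryavtseva, Relating ample and biample topological categories with Boolean restriction and range semigroups, arXiv:2410.22181 (2024).

\bibitem{K25} G. Kudryavtseva, A topological approach to discrete restriction semigroups and their algebras, arXiv:2511.03869 (November 2025).

\bibitem{Lawson20} M. V. Lawson, The Booleanization of an inverse semigroup, \emph{Semigroup Forum} \textbf{100} (2020), 283--314.

\bibitem{Paterson} A. L. T. Paterson, \emph{Groupoids, inverse semigroups, and their operator algebras}, Birkh\"auser, Boston, 1999.

\bibitem{St10} B. Steinberg, A groupoid approach to discrete inverse semigroup algebras, \emph{Adv. Math.} \textbf{223} (2010), 689--727.

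\end{thebibliography}

\end{document}
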